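\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\finishproof}{\hfill $\Box$ \vspace{4mm}}
\newcommand{\p}{\partial}
\newcommand{\D}{{\mathcal D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the analyticity of Riemannian exponential charts on ${\rm Diff}(\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kappeler, Loubet and Topalov showed that the exponential map of the
right-invariant $H^k$ metric, $k\ge1$, is an analytic Fr\'echet chart of
the group of smooth circle diffeomorphisms near the identity. We derive
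their theorem from the inverse function theorem in Banach spaces and the
rotation symmetry of the circle.
\end{abstract}

\section{Introduction}

This note gives a short proof of a basic result in the Riemannian
geometry of diffeomorphism groups, a subject that began with the work of
Arnold \cite{Arn} and of Ebin and Marsden \cite{EM} on ideal fluids. Let
$\D$ be the Fr\'echet Lie group of smooth, orientation preserving
diffeomorphisms of $\T=\R/\Z$. Its elements are written, through their
lifts to $\R$, as $\varphi=\id+f$ with $f$ in $C^\infty(\T)$ and $f'>-1$.
Near the identity, $\varphi\mapsto f$ is the standard chart of $\D$.

Fix an integer $k\ge1$ and put
\[
A:=\sum_{j=0}^k(-1)^j\p_x^{2j},\qquad
\langle u,w\rangle_k:=\sum_{j=0}^k\int_\T\p_x^ju\,\p_x^jw\,dx
=\int_\T(Au)\,w\,dx .
\]
Right translation of this scalar product gives the weak Riemannian metric
$\nu^{(k)}_\varphi(\xi,\zeta):=\langle\xi\circ\varphi^{-1},
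\zeta\circ\varphi^{-1}\rangle_k$ on $\D$. For $k=1$ its geodesics describe
solutions of the Camassa--Holm equation.

\begin{Def}\hspace{-2mm}{\bf .}\label{Def:geodesic}
A $C^2_F$-curve $\varphi$ in $\D$ is a geodesic of $\nu^{(k)}$ if, on each
compact subinterval $[a,b]$ of its domain, the action
\[
{\mathcal E}(\varphi):=\frac12\int_a^b\nu^{(k)}_\varphi(\dot\varphi,\dot\varphi)\,dt
\]
is stationary under all $C^2_F$-variations of $\varphi$ with fixed end points.
\end{Def}

The subscript $F$ refers to the calculus in Fr\'echet spaces, see
Appendix~\ref{App}. The following two theorems are the main results of
Kappeler, Loubet and Topalov \cite{KLT}.

\begin{Th}\hspace{-2mm}{\bf .}\label{Th1}
Let $k\ge1$. The origin of $C^\infty(\T)$ has an open neighborhood $V$
such that each $v$ in $V$ is the initial velocity of exactly one
$\nu^{(k)}$-geodesic $\varphi(\cdot\,;v):(-2,2)\to\D$ with
$\varphi(0;v)=\id$. The map $(t,v)\mapsto\varphi(t;v)$ from
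$(-2,2)\times V$ to $\D$ is Fr\'echet analytic.
\end{Th}

\begin{Th}\hspace{-2mm}{\bf .}\label{Th2}
The set $V$ can be chosen so that the exponential map
$\mathrm{Exp}_k:v\mapsto\varphi(1;v)$ is a Fr\'echet bianalytic
diffeomorphism of $V$ onto an open neighborhood $U$ of $\id$ in $\D$.
\end{Th}

{\it Related work:} Constantin and Kolev \cite{CK} first showed that
$\mathrm{Exp}_k$ is a local diffeomorphism, and Escher and Kolev \cite{EK}
treated metrics of fractional order in the smooth category. The proof of
analyticity in \cite{KLT} complexifies the second order geodesic equation
on every Sobolev space $H^\ell$, $\ell\ge2k+2$. It then uses an identity
for the derivatives of order $2k$ to control, by induction on $\ell$, the
regularity of the flow, of its inverse and of its linearization, and ends
with an inverse function theorem for scales of Hilbert spaces. For sprays
that are analytic on a whole Sobolev scale, a general result on the
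regularity of the flow is given in \cite[Appendix B]{BHM}.

The ideas used below have the following sources. Conservation of momentum
is classical and appears in \cite{CK,KLT}. Its use as a first order
equation for the geodesic is due to Ebin \cite{Eb}, see Kolev
\cite[\S3.2]{Kol}. Solving a differential equation by the implicit
function theorem in a space of paths is Robbin's method \cite{Rob}, see
\cite{Cha} for the analytic case. That symmetry yields spatial regularity
was observed in \cite{EM}. Closest to our Proposition~\ref{Prop:smooth} is
the work of Bruveris \cite{Bru}, who proved by inductive Sobolev estimates
that smooth maps commuting with diffeomorphisms restrict to smooth maps of
$C^\infty$, and who applied this to the inverse of the exponential map as
well. What we add is a holomorphic version of his principle with a direct
proof, and a combination of these ideas that needs little else.

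\medskip

{\it Method:} We work at one level of regularity, $C^{2k}$. The map that
sends the velocity of a path to $A^{-1}$ of its momentum is holomorphic
and tangent to the identity. Inverting it gives $\mathrm{Exp}_k$, and a
second inversion gives $\mathrm{Exp}_k^{-1}$. Both maps commute with
rotations. Such a map has the form
$f\mapsto\big(x\mapsto\lambda(f(\cdot+x))\big)$ for a single scalar function
$\lambda$, so it preserves smoothness by the chain rule. We need no second
order equation, no theory of differential equations in Banach spaces, no
composition estimates, no inversion of operators with variable
coefficients, and no induction on the regularity. No result of \cite{KLT}
is used.

\medskip

{\it Organization of the paper:} Section~\ref{Sec:momentum} characterizes
geodesics by their momentum, and section~\ref{Sec:exp} constructs the
exponential map in $C^{2k}$. Both theorems are proved in
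section~\ref{Sec:chart}. Appendix~\ref{App} states the textbook facts on
which we rely.

\medskip

{\it Case $k=0$:} The hypothesis $k\ge1$ enters because the $C^{2k}$-norm
of $f$ has to control $f'$. For $k=0$, Theorem~\ref{Th2} is false \cite{CK}.

\medskip

{\it Notation:} Dots and primes are derivatives in $t$ and $x$. We write
$C^m:=C^m(\T,\C)$, with norm $\max_{j\le m}\sup|\p_x^jf|$, and
\[
X:=C^{2k},\qquad C^\infty_\C:=C^\infty(\T,\C),\qquad C^\infty(\T):=C^\infty(\T,\R).
\]
The open ball of radius $r$ about $0$ in a Banach space $Y$ is $Y_r$. By a
{\em symmetry} we mean a rotation $\tau_af:=f(\cdot+a)$ or complex
conjugation. Symmetries act isometrically on $X$ and, pointwise in $t$, on
paths in $X$. A map is {\em equivariant} if all symmetries preserve its
domain and commute with it.

\section{The momentum of a geodesic}\label{Sec:momentum}

Let $\Omega$ be the open set of those $f$ in $X$ for which $1+f'$ has no
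zeros. For $f$ in $\Omega$ and $w$ in $X$, define the momentum
\begin{equation}\label{e:M}
M(f,w):=(1+f')^2\sum_{j=0}^k(-1)^j\Big(\frac1{1+f'}\,\p_x\Big)^{2j}w\;\in C^0 .
\end{equation}
It is linear in $w$, and $M(0,w)=Aw$. If $\varphi=\id+f$ lies in $\D$, then
$(u\circ\varphi)'/\varphi'=u'\circ\varphi$, and therefore
\begin{equation}\label{e:M2}
M(f,u\circ\varphi)=(\varphi')^2\,(Au)\circ\varphi .
\end{equation}

\begin{Lemma}\hspace{-2mm}{\bf .}\label{Lem:momentum}
A $C^2_F$-curve $\varphi=\id+f$ in $\D$ is a geodesic if and only if
$M(f,\dot f)$ does not depend on $t$.
\end{Lemma}

{\it Proof.} Let $\gamma(s,t)$ be a $C^2_F$-variation of
$\varphi=\gamma(0,\cdot)$ on $[a,b]$ with fixed end points, and define
$u(s,t)$ by $\dot\gamma=u\circ\gamma$. The function $u$ and all its
$x$-derivatives are $C^1$ in $(s,t,x)$. Evaluating at $s=0$ from now on, put
$\xi:=\p_s\gamma$ and $\eta:=\xi/\varphi'$. Differentiation of
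$\dot\gamma=u\circ\gamma$ in $s$ and in $x$ gives
\[
\dot\xi=(\p_su)\circ\varphi+(u'\circ\varphi)\,\xi,\qquad
\dot\varphi'=(u'\circ\varphi)\,\varphi' ,
\]
so that $(\p_su)\circ\varphi=\dot\xi-\xi\dot\varphi'/\varphi'=\varphi'\dot\eta$.
The substitution $x\mapsto\varphi(t)(x)$ and \eqref{e:M2} now yield
\begin{align*}
\p_s{\mathcal E}(\gamma)=\int_a^b\!\!\int_\T(Au)\,\p_su\,dx\,dt
&=\int_a^b\!\!\int_\T M(f,\dot f)\,\dot\eta\,dx\,dt\\
&=-\int_a^b\!\!\int_\T\eta\;\p_t\big[M(f,\dot f)\big]\,dx\,dt ,
\end{align*}
since $\eta$ vanishes at $t=a,b$. Every smooth $\eta$ that vanishes at
$t=a,b$ arises in this way, from $\gamma=\varphi+s\varphi'\eta$ with $s$
small. The lemma follows.
\finishproof

\section{The exponential map in $C^{2k}$}\label{Sec:exp}

The operator $A:X\to C^0$ is an isomorphism. Indeed, its Fourier multiplier
$\sum_{j\le k}(2\pi n)^{2j}$ is comparable to $(1+|n|)^{2k}$. So for
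continuous $h$ the equation $Au=h$ has a unique solution in
$H^{2k}\subseteq C^{2k-1}$, and the equation itself shows that
$\p_x^{2k}u$ is continuous. The inverse is bounded by the open mapping theorem.

\begin{Prop}\hspace{-2mm}{\bf .}\label{Prop:E}
There exist $\rho>0$ and an equivariant holomorphic map
$E:X_\rho\to X_{1/2}$, with $E(0)=0$ and $d_0E=\Id$, such that for each $v$
in $X_{\rho/2}$ the problem
\begin{equation}\label{e:ivp}
M(f,\dot f)=Av,\qquad f(0)=0
\end{equation}
has exactly one $C^1$-solution $f:(-2,2)\to\Omega$, namely $f(t)=E(tv)$.
\end{Prop}

{\it Proof.} Let $Z:=C([-1,1],X)$ with the supremum norm, and regard $X$ as
the subspace of constant paths. Put $(Kw)(t):=\int_0^tw(\sigma)\,d\sigma$.
Since $\|Kw\|\le\|w\|$, the path $Kw$ stays in $\Omega$ for $w$ in $Z_1$,
and we can define, pointwise in $t$,
\[
\Psi:Z_1\to Z,\qquad\Psi(w):=A^{-1}M(Kw,w).
\]
This map is equivariant. It is holomorphic because, by \eqref{e:M}, it is
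built from bounded linear and bilinear maps and from the inversion of
$1+(Kw)'$ in the Banach algebra $C([-1,1],C^{2k-1})$. Here one uses that
$(g,w)\mapsto gw'$ is bounded from $C^{2k-1}\times C^j$ to $C^{j-1}$ for
$1\le j\le2k$. Moreover $\Psi(0)=0$, and
$\Psi(zw)/z=A^{-1}M(zKw,w)\to w$ as $z\to0$, so $d_0\Psi=\Id$.

By Lemma~\ref{Lem:IFT} there is $r\le1/2$ such that $\Psi|_{Z_r}$ has an
equivariant holomorphic inverse $G$, defined on the open set $\Psi(Z_r)$.
Choose $\rho>0$ with $X_\rho\subseteq\Psi(Z_r)$ and set
\[
E(v):=\int_0^1G(v)(t)\,dt,\qquad v\in X_\rho .
\]
Then $E$ is equivariant and holomorphic, takes values in $X_{1/2}$, and
satisfies $E(0)=0$ and $d_0E=\Id$.

Let $v$ be in $X_{\rho/2}$. As $\Psi(G(2v))=2v$ and $M$ is linear in its
second argument, $t\mapsto(KG(2v))(t/2)$ solves \eqref{e:ivp} on $(-2,2)$.
Now let $f$ be any solution. The paths
\[
w_s(t):=s\dot f(st),\qquad|t|\le1,
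\]
depend continuously in $Z$ on $s\in(-2,2)$, and $(Kw_s)(t)=f(st)$. If $w_s$
lies in $Z_r$, then \eqref{e:ivp} gives $\Psi(w_s)=sv$. Hence
\[
\{s:\;w_s\in Z_r\}=\{s:\;w_s=G(sv)\}.
\]
The left side is open, the right side is closed in $(-2,2)$, and both
contain $0$. Thus $w_s=G(sv)$ for all $s$, and $f(s)=(Kw_s)(1)=E(sv)$.
\finishproof

\section{The Fr\'echet analytic chart}\label{Sec:chart}

The following proposition carries both $E$ and its inverse from $C^{2k}$ to
$C^\infty$. We first deduce the theorems from it and then prove it.

\begin{Prop}\hspace{-2mm}{\bf .}\label{Prop:smooth}
Let $O\subseteq X$ be open and let $\Phi:O\to X$ be equivariant and
holomorphic. Then $\Phi$ restricts to a complex Fr\'echet analytic map
$O\cap C^\infty_\C\to C^\infty_\C$, which sends real functions to real functions.
\end{Prop}

{\it Proof of Theorems~\ref{Th1} and~\ref{Th2}.} By Lemma~\ref{Lem:IFT}
there is $\varepsilon\le\rho/2$ such that $E$ maps $X_\varepsilon$
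biholomorphically onto an open set $O\subseteq X_{1/2}$, with equivariant
inverse. Put
\[
V:=X_\varepsilon\cap C^\infty(\T),\qquad U:=\id+\big(O\cap C^\infty(\T)\big),
\qquad\varphi(t;v):=\id+E(tv).
\]
The set $\id+(X_{1/2}\cap C^\infty(\T))$ is open in the standard chart of
$\D$. So $V$ and $U$ are open neighborhoods of $0$ and $\id$.

By Proposition~\ref{Prop:smooth}, the map $(t,v)\mapsto E(tv)$ is complex
analytic from $\{|t|<2\}\times(X_\varepsilon\cap C^\infty_\C)$ to
$C^\infty_\C$, and it is real for real arguments. Hence
$\varphi:(-2,2)\times V\to\D$ is analytic. Each curve $\varphi(\cdot\,;v)$ is
therefore smooth, starts at $\id$ with velocity $d_0E(v)=v$, and is a
geodesic by \eqref{e:ivp} and Lemma~\ref{Lem:momentum}. Conversely, write a
geodesic on $(-2,2)$ with these initial data as $\id+f$, with $f$ continuous
and $f(0)=0$. Then $f$ is a $C^1$-curve in $\Omega$, and
$M(f,\dot f)=M(0,v)=Av$ by Lemma~\ref{Lem:momentum}. So $f(t)=E(tv)$ by
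Proposition~\ref{Prop:E}. This proves Theorem~\ref{Th1}.

Finally, Proposition~\ref{Prop:smooth} applies to $E|_{X_\varepsilon}$ and to
its inverse. They thus restrict to mutually inverse analytic maps between
$V$ and $O\cap C^\infty(\T)$. Since $\mathrm{Exp}_k=\id+E$ on $V$, this is
Theorem~\ref{Th2}.
\finishproof

{\it Proof of Proposition~\ref{Prop:smooth}.} Real functions go to real
functions because $\Phi$ commutes with conjugation.

{\em Continuity.} The function $\lambda(f):=\Phi(f)(0)$ is holomorphic on
$O$, and since $\Phi$ commutes with rotations,
\[
\Phi(f)(x)=\lambda(\tau_xf).
\]
For $f$ in $O\cap C^\infty_\C$, the curve $x\mapsto\tau_xf$ is smooth in $X$.
Its derivatives $\tau_x\p_x^jf\in X$ depend continuously on
$(x,f)\in\T\times C^\infty_\C$. By the chain rule $\Phi(f)$ is smooth, and
each of its derivatives at $x$ is a finite sum of terms
\[
(d^p_{\tau_xf}\lambda)\big(\tau_x\p_x^{j_1}f,\dots,\tau_x\p_x^{j_p}f\big),
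\]
all jointly continuous in $(x,f)$. As $\T$ is compact,
$\Phi:O\cap C^\infty_\C\to C^m$ is continuous for every $m$.

{\em Analyticity.} Fix $f$ in $O\cap C^\infty_\C$ and $\delta>0$ with
$f+X_{2\delta}\subseteq O$. For $h$ in $X_\delta\cap C^\infty_\C$, Taylor's
and Cauchy's formulas in $X$ give $\Phi(f+h)=\sum_{n\ge0}P_n(h)$, where
\[
P_n(h):=\frac1{n!}\,d^n_f\Phi(h,\dots,h)
=2^{-n}\int_0^1\Phi\big(f+2e^{2\pi i\theta}h\big)\,e^{-2\pi in\theta}\,d\theta .
\]
By the first step, the integrand is a continuous function of $(\theta,h)$
with values in every $C^m$. So $P_n(h)$ lies in $C^\infty_\C$ and depends
continuously on $h$. By homogeneity and polarization, $P_n$ is a continuous
homogeneous polynomial from $C^\infty_\C$ to itself. The same formula gives
$\|P_n(h)\|_{C^m}\le c(m,h)\,2^{-n}$. Hence the series converges to
$\Phi(f+h)$ in $C^\infty_\C$.
\finishproof

\appendix

\section{Analytic maps}\label{App}

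{\em Fr\'echet spaces:} A map is $C^n_F$ if it and its iterated directional
derivatives up to order $n$ are jointly continuous in the point and the
directions \cite{Ham}. As in \cite{BS,KLT}, a continuous map $\Phi$ between
open sets of real or complex Fr\'echet spaces is {\em analytic} if each point
$f$ admits continuous homogeneous polynomials $P_n$ of degree $n$ with
$\Phi(f+h)=\sum_nP_n(h)$ for all $h$ near $0$. Analytic maps are
$C^\infty_F$, and compositions of complex analytic maps are complex analytic
\cite{BS}. If a complex analytic map between complexifications is real at
real points, then so are its polynomials $P_n$ at such points, and its
restriction to the real points is real analytic.

\medskip

{\em Banach spaces:} A map between open sets of complex Banach spaces is
{\em holomorphic} if it is continuously differentiable over $\C$. It is then
infinitely differentiable, and Taylor's and Cauchy's formulas hold on every
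closed complex disc in its domain \cite{Muj}. We use the inverse function
theorem in the following form.

\begin{Lemma}\hspace{-2mm}{\bf .}\label{Lem:IFT}
Let $Y$ be $X$ or $C([-1,1],X)$, and let $F$ be an equivariant holomorphic
map from a ball about $0$ in $Y$ to $Y$, with $F(0)=0$ and $d_0F=\Id$. For all
small $r>0$, $F$ maps $Y_r$ biholomorphically onto an open set, and the
inverse is equivariant.
\end{Lemma}

{\it Proof.} Apart from equivariance, this is the usual inverse function
theorem over $\C$ \cite[(10.2.5)]{Die}. If $T$ is a symmetry and $y$ lies in
$Y_r$, then $Ty$ lies in $Y_r$ and $TF(y)=F(Ty)$. So $T$ preserves $F(Y_r)$
and commutes with the inverse.
\finishproof

\end{document}
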